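\documentclass[11pt,oneside]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\se{\mathsf{e}}
\def\sff{\mathsf{f}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Mean oscillations of the vorticity direction in the 3D NS flows:
an exponential gain of integrability, and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Do, Farhat, Gruji\'c and Xu considered a 3D Navier-Stokes (NS) flow approaching a singularity with an algebraic profile. They showed that if the mean oscillations of the vorticity direction, localized by a cut-off $\psi$, decay like the reciprocal of an iterated logarithm $\Phi$, then $\int\psi|\omega|\Phi(|\omega|)$ stays bounded. We remove the assumption on the profile and replace the factor $\psi\Phi$ by $\exp(c\,\psi\Phi)$. Every rate of decay, however slow, yields a gain. We also show that the rate $o(1/|\ln r|)$, which still admits discontinuous directions, excludes a singularity altogether. No Type I or other critical bound on the solution is assumed.
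\end{abstract}

\section{Introduction}

We study the incompressible Navier-Stokes (NS) system on $\bR^3$ with unit viscosity and no force,
\[
 u_t+(u\cdot\nabla)u=\Delta u-\nabla p,\qquad \dv u=0 .
\]
The vorticity $\omega=\curl u$ obeys
\[
 \omega_t+(u\cdot\nabla)\omega=\Delta\omega+(\omega\cdot\nabla)u,
\]
and its direction is denoted by $\xi=\omega/|\omega|$. Our concern is the behavior of a smooth flow of finite energy as it approaches its first possible singular time $T$.

\medskip

Constantin \cite{Co} proved that the $L^1$-norm of $\omega$ remains bounded. This bound scales like the energy and is far from the critical space $L^{3/2}$. Bradshaw and Gruji\'c \cite{BG} raised it locally to $L\log L$ by assuming that the mean oscillation of $\psi\xi$ over cubes of side $r$ is $O(1/|\ln r|)$, uniformly in time; here $\psi$ is a cut-off function. Do, Farhat, Gruji\'c and Xu \cite{DFGX} then treated the slower rates $1/\ln^{(k)}|\ln r|$, where $\ln^{(k)}$ is the $k$-fold logarithm. With $w$ comparable to $|\omega|$ plus a large constant, their conclusion is
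\begin{equation}\label{eq:old}
 \sup_{t<T}\int\psi\,w\,\ln^{(k+1)}w\,dx<\infty .
\end{equation}
Their theorem also requires an algebraic blow-up profile, namely a power-type lower bound on $|\omega|$ and power-type upper bounds on $|\nabla\omega|$. The profile is needed for a weighted form of the Coifman-Rochberg estimate, which they show to be false in general.

\medskip

Stronger information on $\xi$ is known to give regularity. Lipschitz coherence suffices by Constantin and Fefferman \cite{CF}, and $\frac12$-H\"older coherence by Beir\~ao da Veiga and Berselli \cite{BB}. Giga and Miura \cite{GM} need only uniform continuity, but assume a Type I bound. Lei, Ren and Tian \cite{LRT} obtain regularity when the large vorticity vectors lie in a fixed double cone. Recently Gruji\'c \cite{Gr} showed that mean oscillations of order $1/|\ln r|$ rule out critical point singularities, for which $|\omega|$ has a profile of size $|x|^{-2}$ and is bounded in $L^{3/2,\infty}$.

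\medskip

This article contains two results, neither of which involves a profile. The first (Theorem~\ref{th:main}) applies to an arbitrary rate $\varphi(r)\to0$ and gives
\[
 \sup_{t<T}\int_{\supp\psi}|\omega|\,e^{c\,\psi\,\Phi(|\omega|)}\,dx<\infty,\qquad
 \Phi(\lambda)=\min\Big\{\frac1{\varphi(\lambda^{-1/4})},\ \sqrt{\ln\lambda}\Big\}.
\]
Under the direction hypothesis of \cite{DFGX} alone, the factor $\psi\ln^{(k+1)}w$ in \eqref{eq:old} is thus replaced by $(\ln^{(k)}w)^{c'\psi}$ for some $c'>0$. Where $\psi>0$, the $L\log L$ bound of \cite{BG} holds already at the rate $o(1/\ln|\ln r|)$, and the hypothesis of \cite{BG} yields $L\exp(c'\sqrt{\log L})$.

The second result (Theorem~\ref{th:reg}) says that no singularity forms if $\varphi(r)\le\kappa/|\ln r|$ with $\kappa$ small. To the best of our knowledge, mean oscillation conditions that admit discontinuous directions were previously known to give regularity only together with a critical bound. When a bound in $L^{3/2,\infty}$ is available, as in \cite{Gr}, we show that any rate $\varphi(r)\to0$ is enough.

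\medskip

The exponential comes from the John-Nirenberg inequality. If the mean oscillations are at most $\varepsilon$, then $\omega$ lies in a cone outside a set of relative measure $e^{-c/\varepsilon}$. A solenoidal field with values in a cone has controlled flux, an observation we take from \cite{LRT}. Here it applies across about $1/\varepsilon$ dyadic scales. A flux that survived through all of these scales would carry the same kinetic energy at each of them, and a local energy inequality shows that so much energy is not available. This produces a contraction from one block of scales to the next, in the spirit of Widman's hole-filling argument. The Coifman-Rochberg estimate is not used, so the counterexamples in \cite{DFGX} are no obstacle.

Several other tools are borrowed. Rescaling in a frame carried by the flow, and removing the pressure by localizing the vorticity, follow Vasseur and Yang \cite{VY} and Chamorro, Lemari\'e-Rieusset and Mayoufi \cite{CLM}. The maximal function of $\nabla u$ is integrated along trajectories as in Crippa and De Lellis \cite{CD}. In Theorem~\ref{th:reg} the cancellation behind \cite{CF} is used in commutator form, as in \cite{Gr}.

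\medskip

Section 2 collects the local estimates. The two theorems are stated and proved in Section 3.

\section{Results on Weighted BMOs and Localized Vorticity}

We write $B_r=B_r(0)$ and $f(Q)=\fint_Qf$. Fix a radial $J\in C_c^\infty(B_1)$ with $J\ge0$, $\int J=1$ and $J>0$ on $\overline{B_{1/2}}$. Set $J_s=s^{-3}J(\cdot/s)$, and denote the mollification $J_s*f$ by $f_s$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
 \sum_{s\in2^{\mathbb Z}}s^2\|f_s\|_2^2\lesssim\|f\|_{\dot H^{-1}}^2 .
\end{equation}
Implicit constants are absolute unless we say otherwise.

Fix a compactly supported Lipschitz function $\psi:\bR^3\to[0,1]$, a number $\Lambda\ge0$, and a nondecreasing $\varphi:(0,\infty)\to(0,\infty)$ with $\varphi(0+)=0$. We say that a field $\omega$ on $\bR^3$ satisfies condition (O) if there is a measurable $\eta:\bR^3\to\bR^3$ with $|\eta|\le1$ such that
\begin{equation}
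 \eta=\psi\xi\ \text{ on }\{|\omega|>\Lambda\},\qquad
 \fint_Q|\eta-\eta(Q)|\le\varphi(r)\ \text{ for all cubes $Q$ of side $r$.}\tag{O}
\end{equation}
Only small $r$ matter, since the oscillation never exceeds $2$. A bound on $\psi\xi$ in the space $\widetilde{bmo}_\varphi$ of \cite{BG,DFGX} gives (O) with $\Lambda=0$, $\eta=\psi\xi$ and a constant multiple of $\varphi$.

\begin{lemma}\label{le:flux}
There are absolute constants $c_1,C_1>0$ with the following property. Let $\omega$ be smooth, divergence free and satisfy {\rm(O)}, and let $\psi\ge\sigma>0$ on $B_r(x)$. Then for all $y\in\bR^3$ and $s>0$,
\[
 \int_{B_s(y)\cap B_{r/4}(x)}|\omega|\le C_1\Big(s\,r^2\big(|\omega_r(x)|+\Lambda\big)
 +e^{-c_1\sigma/\varphi(2r)}\,r^{3/2}\|\omega\|_{L^2(B_r(x))}\Big).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=\varphi(2r)$. After a translation and a dilation, $x=0$, $r=1$, and the mean oscillation of $\eta$ is at most $\varepsilon$ on all subcubes of $Q=[-1,1]^3$. Let $e$ be a unit vector with $\eta(Q)=|\eta(Q)|e$, and let
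\[
 f=3|\omega|\,\one_{B_1\cap\{|\eta-\eta(Q)|>\sigma/2\}} .
\]
The John-Nirenberg and Cauchy-Schwarz inequalities give $\|f\|_1\lesssim e^{-c_1\sigma/\varepsilon}\|\omega\|_{L^2(B_1)}$. At a point of $B_1$ where $|\omega|>\Lambda$ and $|\eta-\eta(Q)|\le\sigma/2$, we have $|\eta|\ge\sigma$, so the angle between $\xi$ and $e$ is at most $\pi/6$. Hence
\begin{equation}\label{eq:cone}
 |\omega|\le2\,\omega\cdot e+3\Lambda+f\qquad\text{in }B_1 .
\end{equation}
Integration against $J$ yields
\begin{equation}\label{eq:mass}
 \int_{B_{1/2}}|\omega|\lesssim|\omega_1(0)|+\Lambda+\|f\|_1 ,
\end{equation}
which settles the case $s\ge1$.

Let $s<1$. Take $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Let $\ell(z)$ be the function $(z-y)\cdot e$ truncated at the levels $\pm s$. Then $\nabla\ell=e\one_S$, where the slab $S=\{|(z-y)\cdot e|<s\}$ contains $B_s(y)$. Since $\int\omega\cdot\nabla(\chi\ell)=0$,
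\[
 \int_S\chi\,\omega\cdot e=-\int\ell\,\omega\cdot\nabla\chi\lesssim s\int_{B_{1/2}}|\omega| .
\]
Now multiply \eqref{eq:cone} by $\chi\one_S$, integrate, and use \eqref{eq:mass} and $\int_S\chi\lesssim s$.
\end{proof}

\bigskip

In the rest of this section, $u$ is a smooth solution of the NS system on $\bR^3\times[-1,0]$. Nothing is assumed about the pressure, and $u$ need not vanish at infinity. We set
\[
 m=\int_{-1}^0\|u(t)\|_{L^4(B_8)}^2\,dt .
\]
For $\zeta\in C_c^\infty(\bR^3)$ let $\Psi=(-\Delta)^{-1}(\zeta\omega)$ and
\[
 \cE_\zeta=\|\zeta\omega\|_{\dot H^{-1}}^2=\|\nabla\Psi\|_2^2
 =\frac1{4\pi}\iint\frac{(\zeta\omega)(y)\cdot(\zeta\omega)(z)}{|y-z|}\,dy\,dz .
\]

\begin{lemma}\label{le:energy}
Let $B$ be a ball and $\zeta\in C_c^\infty(B)$. At a given time, let $\tilde u$ be any smooth field on $\overline B$ with $\dv\tilde u=0$ and $\curl\tilde u=\omega$. Then at that time $\cE_\zeta\lesssim\|\tilde u\|^2$ and
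\begin{equation}\label{eq:energy}
 \frac d{dt}\cE_\zeta+\|\zeta\omega\|_2^2\lesssim\|\tilde u\|^2+\big(\|u\|+\|\tilde u\|\big)\|\tilde u\|\,\cE_\zeta^{1/2}.
\end{equation}
Here $\|\cdot\|$ is the norm of $L^4(B)$, and the constants depend only on $B$ and $\zeta$.
\end{lemma}

\begin{proof}
We have $\zeta\omega=\curl(\zeta\tilde u)-\nabla\zeta\times\tilde u$, and the first bound follows from $L^{6/5}\subset\dot H^{-1}$. The same identity shows that $v=\curl\Psi$ satisfies
\begin{equation}\label{eq:decomp}
 \zeta\tilde u=v+v^\flat,\qquad
 v^\flat=\curl(-\Delta)^{-1}(\nabla\zeta\times\tilde u)-\nabla(-\Delta)^{-1}(\nabla\zeta\cdot\tilde u).
\end{equation}
By the Calder\'on-Zygmund and Sobolev inequalities,
\[
 \|v\|+\|v^\flat\|+\|\nabla v^\flat\|\lesssim\|\tilde u\|,\qquad
 \|v\|_2+\|\Psi\|_{L^2(B)}\lesssim\cE_\zeta^{1/2},\qquad \|\nabla^2\Psi\|_2=\|\zeta\omega\|_2 .
\]
Let $V=\curl(\zeta\Psi)=\zeta v+\nabla\zeta\times\Psi$. The equation $\omega_t=\Delta\omega-\curl\dv(u\otimes u)$ gives
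\[
 \frac12\frac d{dt}\cE_\zeta=\int\omega\cdot\Delta(\zeta\Psi)+\int u_iu_j\,\partial_jV_i .
\]

\noindent Diffusion:
\begin{align*}
 \int\omega\cdot\Delta(\zeta\Psi)
 &=-\|\zeta\omega\|_2^2+\int\tilde u\cdot\curl\big(2(\nabla\zeta\cdot\nabla)\Psi+\Psi\Delta\zeta\big)\\
 &\le-\tfrac12\|\zeta\omega\|_2^2+C\|\tilde u\|^2 .
\end{align*}

\noindent Nonlinearity: the field $U=u-\tilde u$ is free of divergence and curl in $B$. It is therefore harmonic, and $\dv(U\otimes U)$ is a gradient. Since $\dv V=0$ and $u_iu_j-U_iU_j=\tilde u_iu_j+U_i\tilde u_j$,
\[
 \int u_iu_j\,\partial_jV_i=\int\tilde u_iu_j\,\partial_jV_i-\int(\tilde u\cdot\nabla U)\cdot V .
\]
On $\supp\zeta$ we have $|\nabla U|\lesssim\|u\|+\|\tilde u\|$, so the last integral is bounded by the right side of \eqref{eq:energy}. In the other integral, replacing $\partial_jV_i$ by $\zeta\partial_jv_i$ costs $O(\|u\|\|\tilde u\|\cE_\zeta^{1/2})$. Finally, take $\tilde\zeta\in C_c^\infty(B)$ equal to $1$ on $\supp\zeta$. Then $\zeta\tilde u=\tilde\zeta(v+v^\flat)$, and
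\[
 \int\zeta\tilde u_iu_j\,\partial_jv_i
 =-\int(u\cdot\nabla\tilde\zeta)\big(\tfrac12|v|^2+v\cdot v^\flat\big)-\int\tilde\zeta\,(u\cdot\nabla v^\flat)\cdot v .
\]
This is $O(\|u\|\|\tilde u\|\cE_\zeta^{1/2})$ by H\"older's inequality with exponents $4,4,2$.
\end{proof}

\bigskip

We fix two cut-offs with values in $[0,1]$: $\zeta_0\in C_c^\infty(B_{1/4})$, equal to $1$ on $B_{1/8}$, and $\zeta_1\in C_c^\infty(B_8)$, equal to $1$ on $B_6$.

\begin{lemma}\label{le:time}
For $\zeta\in\{\zeta_0,\zeta_1\}$,
\begin{equation}\label{eq:cacc}
 \sup_{[-1/2,0]}\cE_\zeta+\int_{-1/2}^0\|\zeta\omega\|_2^2\,dt\lesssim m+m^2 .
\end{equation}
If $A\ge\max\{m,1\}$, then for $t\in[-\frac12,0]$, $|y|\le1$ and $0<s\le1$,
\begin{equation}\label{eq:time}
 \cE_{\zeta_0}(0)\le\cE_{\zeta_0}(t)+CA^3|t|^{1/8},\qquad
 |\omega_s(y,0)-\omega_s(y,t)|\lesssim s^{-6}A^2|t|^{1/8}.
\end{equation}
\end{lemma}

\begin{proof}
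Apply Lemma~\ref{le:energy} with $B=B_8$ and $\tilde u=u$. There is a time $t_1\in[-1,-\frac12]$ with $\cE_\zeta(t_1)\lesssim m$. Integrating \eqref{eq:energy} from $t_1$, we get
\[
 \sup_{[t_1,0]}\cE_\zeta+\int_{t_1}^0\|\zeta\omega\|_2^2\lesssim m+m\sup_{[t_1,0]}\cE_\zeta^{1/2},
\]
and \eqref{eq:cacc} follows.

For \eqref{eq:time} we choose a field $\tilde u$ with better integrability in time. Let $\Psi=(-\Delta)^{-1}(\zeta_1\omega)$ and $F=-\nabla\dv\Psi$. In $B_6$ the function $\dv\Psi$ is harmonic. So $F$ is free of divergence and curl there, $\sup_{B_2}|F|\lesssim\|\nabla\Psi\|_4$, and $\curl\curl\Psi=\omega-F$. By Poincar\'e's formula for a vector potential, the field
\[
 \tilde u(y)=\curl\Psi(y)+\int_0^1\theta\,F(\theta y)\times y\,d\theta
\]
has $\curl\tilde u=\omega$ in $B_6$. It is divergence free because $\curl F=0$. With $\|\cdot\|$ the norm of $L^4(B_2)$,
\[
 \|\tilde u\|\lesssim\|\nabla\Psi\|_4\lesssim\|\nabla\Psi\|_2^{1/4}\|\nabla^2\Psi\|_2^{3/4}\lesssim A^{1/4}\|\zeta_1\omega\|_2^{3/4}.
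\]
H\"older's inequality and \eqref{eq:cacc} now give
\[
 \int_t^0\|\tilde u\|^2\lesssim A^2|t|^{1/4},\qquad \int_t^0\big(\|u\|+\|\tilde u\|\big)\|\tilde u\|\lesssim A^2|t|^{1/8}.
\]
The first part of \eqref{eq:time} follows from \eqref{eq:energy} with $B=B_2$, since $\cE_{\zeta_0}^{1/2}\lesssim A$. For the second, put $U=u-\tilde u$ and note that in $B_2$
\[
 \omega_t=\Delta\curl\tilde u-\curl\dv(u\otimes u-U\otimes U).
\]
Thus $|\partial_t\omega_s(y)|\lesssim s^{-6}\|\tilde u\|+s^{-5}(\|u\|+\|\tilde u\|)\|\tilde u\|$, and we integrate in time.
\end{proof}

\bigskip

\begin{lemma}\label{le:eps}
Let $b=2^{-12}$. There is an absolute $\varepsilon_0\in(0,1)$ such that $m\le\varepsilon_0$ implies $|\omega(\cdot,0)|+|\nabla\omega(\cdot,0)|\lesssim1$ on $B_{2b}$.
\end{lemma}

\begin{proof}
We use the local theorem of Vasseur and Yang \cite[Theorem 1.3]{VY}, with their exponents $p_1=q_1=2$, $p_2=3$, $q_2=\frac32$, and with lengths divided by $4$. It reads as follows. Suppose that a suitable weak solution satisfies $\int uJ_{1/4}\,dx=0$ for $t\in(-\frac14,0)$, and that the norm $\|\nabla u\|_{L^2_tL^2_x}+\|\omega\|_{L^3_tL^{3/2}_x}$ over $B_{1/2}\times(-\frac14,0)$ is below an absolute constant. Then $\omega$ and $\nabla\omega$ are bounded by an absolute constant on $B_{2b}\times(-4b^2,0)$.

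Let $m\le1$. By \eqref{eq:cacc} and the interior div-curl estimate, $\int_{-1/2}^0\|\nabla u\|_{L^2(B_4)}^2\lesssim m$. Next, Constantin's inequality $(\partial_t+u\cdot\nabla-\Delta)|\omega|\le|\nabla u||\omega|$ (see \cite{Co}) gives, for $0\le\chi\in C_c^\infty(\bR^3)$ and $t_1<t_2$,
\begin{equation}\label{eq:L1}
 \int\chi|\omega(t_2)|\le\int\chi|\omega(t_1)|+\int_{t_1}^{t_2}\!\!\int\big(|\Delta\chi|+|u||\nabla\chi|+\chi|\nabla u|\big)|\omega| .
\end{equation}
Starting from a time in $[-\frac12,-\frac14]$ at which $\|\omega\|_{L^2(B_4)}\lesssim m^{1/2}$, we obtain $\|\omega(t)\|_{L^1(B_2)}\lesssim m^{1/2}$ on $[-\frac14,0]$. By interpolation, the $L^3_tL^{3/2}_x$-norm of $\omega$ on $B_2\times(-\frac14,0)$ is $O(m^{1/2})$.

Solve $\dot z=(J_{1/4}*u)(z,t)$ with $z(0)=0$. For small $m$ we have $|z(t)|\le Cm^{1/2}\le1$. The solution $u(z(t)+y,t)-\dot z(t)$ then satisfies the hypotheses of the quoted theorem, and its vorticity at $t=0$ is $\omega(\cdot,0)$.
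\end{proof}

\bigskip

For $A\ge2$, call $u$ \emph{$A$-coherent} if for all $t\in[-1,0]$, $y\in\bR^3$ and $s>0$,
\[
 \int_{B_s(y)\cap B_{1/4}}|\omega(t)|\le C_1\Big(s\big(|\omega_1(0,t)|+A^{-1}\big)+A^{-76}\|\omega(t)\|_{L^2(B_1)}\Big).
\]
This is the conclusion of Lemma~\ref{le:flux} at unit scale, and it persists when $A$ is decreased. The point of the next lemma is that the sum in \eqref{eq:cohE} runs over all small scales, but is no larger than about $\ln A$ terms of size $\gamma^2$.

\begin{lemma}\label{le:coh}
Let $u$ be $A$-coherent with $m\le A$, and put $\gamma=|\omega_1(0,0)|+A^{-1}$. Then
\begin{gather}
 \int_{B_{1/16}}|\omega_s(\cdot,0)|\lesssim\gamma\qquad\text{for }A^{-1}\le s\le\tfrac1{16},\label{eq:cohM}\\
 \sum_{s\in2^{\mathbb Z},\ s\le1/16}s^2\int_{B_{1/16}}|\omega_s(\cdot,0)|^2\lesssim\gamma^2\ln A .\label{eq:cohE}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:cacc} there is a time $t\in[-A^{-72},0]$ with $\|\omega(t)\|_{L^2(B_1)}\lesssim A^{37}$. By \eqref{eq:time},
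\begin{equation}\label{eq:close}
 \cE_{\zeta_0}(0)\le\cE_{\zeta_0}(t)+CA^{-6},\qquad
 |\omega_s(y,0)-\omega_s(y,t)|\lesssim A^{-1}
\end{equation}
for $|y|\le1$ and $A^{-1}\le s\le1$. In particular $|\omega_1(0,t)|\lesssim\gamma$. Put $\theta=A^{-38}$. Since $A^{-76}A^{37}\le\theta\gamma$, coherence gives
\begin{equation}\label{eq:morrey}
 \int_{B_s(y)\cap B_{1/4}}|\omega(t)|\lesssim s\gamma\qquad\text{for all $y$ and all }s\ge\theta .
\end{equation}
Thus $\int_{B_{1/4}}|\omega(t)|\lesssim\gamma$, and \eqref{eq:cohM} follows from \eqref{eq:close}.

Split the double integral for $\cE_{\zeta_0}(t)$ according to the size of $|y-z|$. By \eqref{eq:morrey}, each of the $O(\ln A)$ dyadic ranges between $\theta$ and $1$ contributes $O(\gamma^2)$. By Young's inequality, the range $|y-z|<\theta$ contributes at most $C\theta^2\|\omega(t)\|_{L^2(B_1)}^2\lesssim A^{-2}\le\gamma^2$. With \eqref{eq:close} we conclude that $\cE_{\zeta_0}(0)\lesssim\gamma^2\ln A$. For $s\le\frac1{16}$ we have $\omega_s=(\zeta_0\omega)_s$ on $B_{1/16}$, so \eqref{eq:planch} gives \eqref{eq:cohE}.
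\end{proof}

\section{Main Results}

Throughout this section, $u$ is a Leray solution on $\bR^3\times(0,\infty)$ whose initial vorticity is in $L^2$, and $T\in(0,\infty)$ is at most its first blow-up time. Thus $u$ is bounded in $H^1$ on $[0,T/2]$, and it is smooth with bounded derivatives on compact subintervals of $(0,T)$. With $E=\|u(0)\|_2^2$,
\[
 \sup_{t<T}\|u(t)\|_2^2\le E,\qquad\int_0^T\|\nabla u\|_2^2\,dt\le E .
\]
By \eqref{eq:L1}, $\omega(t)$ is bounded in $L^1_{loc}$ uniformly in $t<T$.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ with the following property. Suppose that $\omega(\cdot,t)$ satisfies {\rm(O)} for every $t\in(0,T)$, with $\psi$, $\Lambda$, $\varphi$ independent of $t$. Let
\[
 \Phi(\lambda)=\min\Big\{\frac1{\varphi(\lambda^{-1/4})},\ \sqrt{\ln\lambda}\Big\}\quad\text{for }\lambda>1,
\]
and $\Phi=0$ on $[0,1]$. Then
\begin{equation}\label{eq:main}
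 \sup_{t\in(0,T)}\int_{\supp\psi}|\omega(x,t)|\exp\Big(c\,\psi(x)\,\Phi(|\omega(x,t)|)\Big)dx<\infty .
\end{equation}
\end{theorem}

Evaluating $\Phi$ for particular rates gives the following.

\begin{corollary}\label{co:rates}
Assume the hypothesis of Theorem~\ref{th:main}.
\begin{enumerate}
\item If $\varphi(r)=K/\ln^{(k)}|\ln r|$ for small $r$, where $k\ge1$, and $w=\exp^{(k+1)}(1)+|\omega|$, then
\[
 \sup_{t\in(0,T)}\int_{\supp\psi}w\,\big(\ln^{(k)}w\big)^{c\psi/(2K)}dx<\infty .
\]
\item If $\varphi(r)=o(1/\ln|\ln r|)$, then on each compact subset of $\{\psi>0\}$ the vorticity is bounded in $L(\log L)^\alpha$ for every $\alpha>0$, uniformly in $t<T$.
\item If $\varphi(r)=O(|\ln r|^{-1/2})$, then on each such subset it is bounded in $L\exp(c'\sqrt{\log L})$ for some $c'>0$, uniformly in $t<T$.
\end{enumerate}
\end{corollary}

\begin{remark}
The hypothesis of part 1 follows from Condition 2 of \cite[Theorem 3.1]{DFGX}. Since $e^y\ge y$, its conclusion implies \eqref{eq:old}. Condition 1 of that theorem (the profile) and the integrability of the initial vorticity are therefore not needed.
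\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $t\le T/2$ the bound follows from the $L^2$-bound on $\omega$. Fix $t_0\in[T/2,T)$. When no time is displayed, $\omega$ stands for $\omega(\cdot,t_0)$. No constant below depends on $t_0$.

\medskip
\noindent\emph{Step 1: moving frames.} Let $X(t,x)$ be the particle trajectory with $X(t_0,x)=x$. Let $g=(\cM|\nabla u|^{12/7})^{7/12}$, where $\cM$ is the Hardy-Littlewood maximal operator in space. For a large absolute constant $C_2$, set
\[
 h(x)=C_2\int_{T/4}^{t_0}g(X(t,x),t)^2\,dt .
\]
The flow preserves volume and $\cM$ is bounded on $L^{7/6}$, so $\|h\|_1\lesssim E$. For $\rho^2\le T/4$ define
\[
 u^{x,\rho}(y,\tau)=\rho\big[u(X(t,x)+\rho y,t)-u(X(t,x),t)\big],\qquad t=t_0+\rho^2\tau .
\]
This is a smooth solution on $\bR^3\times[-1,0]$, the acceleration of the frame being absorbed in the pressure. Its vorticity is $\rho^2\omega(X(t,x)+\rho y,t)$. The Sobolev-Poincar\'e inequality for $W^{1,12/7}\subset L^4$, together with $|u(z)-\fint_{B_r(z)}u|\lesssim r\cM|\nabla u|(z)$, gives
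$\|u^{x,\rho}(\tau)\|_{L^4(B_8)}\lesssim\rho^2g(X(t,x),t)$. We can therefore choose $C_2$ so that the quantity $m$ of Section 2 satisfies
\begin{equation}\label{eq:mh}
 m(u^{x,\rho})\le\rho^2h(x).
\end{equation}
Lemma~\ref{le:eps} with $\rho^2=\min\{\varepsilon_0/h(x),T/4\}$ yields
\begin{equation}\label{eq:ptw}
 |\omega(x)|\lesssim h(x)+T^{-1}.
\end{equation}
We also put
\[
 \se(x,s)=s^2|\omega_s(x)|^2,\qquad H(x)=h(x)+\sum_{s\in2^{\mathbb Z}}\se(x,s).
\]
By \eqref{eq:planch}, $\|H\|_1\lesssim E$.

\medskip
\noindent\emph{Step 2: reduction to a tail estimate.} For $0<\sigma\le1$ let
\[
 D=D(\sigma)=\{2\sigma<\psi\le4\sigma\},\qquad I=I(\sigma)=\int_{\{\sigma<\psi<5\sigma\}}H .
\]
We will find absolute constants $c_3>0$ and $y_0\ge1$, and a number $\lambda_0=\lambda_0(E,T,\Lambda,\psi)$, such that
\begin{equation}\label{eq:tail}
 \int_{D\cap\{|\omega|\ge\lambda\}}|\omega|\lesssim e^{-c_3\sigma\Phi(\lambda)}\,I
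 \qquad\text{whenever }\lambda\ge\lambda_0,\ \ \sigma\Phi(\lambda)\ge y_0 .
\end{equation}
Assume this for the moment. Since $\Phi$ is nondecreasing, for $y\ge y_0$ the integral of $|\omega|$ over $D\cap\{|\omega|\ge\lambda_0,\ \sigma\Phi(|\omega|)>y\}$ is $O(e^{-c_3y}I)$. Take $c=c_3/8$, so that $c\psi\le c_3\sigma/2$ on $D$. Integration in $y$ gives
\[
 \int_{D\cap\{|\omega|\ge\lambda_0\}}|\omega|\,e^{c\psi\Phi(|\omega|)}\lesssim\int_D|\omega|+I .
\]
The sum of the right side over $\sigma=2^{-2},2^{-3},\dots$ is $O(\|\omega\|_{L^1(\supp\psi)}+E)$. Where $|\omega|<\lambda_0$ or $\psi=0$, the exponential is bounded. This proves \eqref{eq:main}, and it remains to establish \eqref{eq:tail}.

\medskip
\noindent\emph{Step 3: parameters and coherence.} Let $N\ge12$ be a large absolute integer, to be fixed in Step 4. Set
\[
 \mu=\lfloor c_2\sigma\Phi(\lambda)\rfloor,\qquad M=2^\mu,\qquad n=N\mu,\qquad L=2^n=M^N .
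\]
Since $\sigma\Phi(\lambda)\le\sqrt{\ln\lambda}$, we can choose $c_2>0$, depending only on $N$ and $c_1$, so that
\begin{equation}\label{eq:param}
 L^{6\cdot76}\le e^{c_1\sigma\Phi(\lambda)},\qquad L\le e^{\sqrt{\ln\lambda}},\qquad 2^{2n\mu}\le\lambda^{1/8}.
\end{equation}
A large choice of $y_0$ makes $\mu$ exceed any prescribed absolute constant. Note also that $\sigma\ge(\ln\lambda)^{-1/2}$.

Let $k_0$ be the least integer with $2\cdot2^{-k_0}\le\lambda^{-1/4}$, and let $D_k=D+B_{2^{-k}}$ for $k\ge k_0$. For large $\lambda_0$, the $\lambda^{-1/9}$-neighborhood of $D$ lies in $\{\sigma<\psi<5\sigma\}$, because $\psi$ is Lipschitz. We claim that
\begin{equation}\label{eq:claim}
 \rho=2^{-k},\ \ k\ge k_0,\ \ x\in D_k,\ \ \rho^2h(x)\le L^6
 \quad\Longrightarrow\quad u^{x,\rho}\text{ is $L^6$-coherent.}
\end{equation}
Indeed, $|u(z,t)|\lesssim\rho^{-3/2}E^{1/2}+\rho\,g(z,t)$. Hence for $t\in[t_0-\rho^2,t_0]$,
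\[
 |X(t,x)-x|\lesssim E^{1/2}\rho^{1/2}+\rho^2h(x)^{1/2}\le E^{1/2}\rho^{1/2}+\rho L^3 .
\]
For large $\lambda_0$, the ball $B_\rho(X(t,x))$ is thus within distance $\lambda^{-1/9}$ of $D$, and $\psi\ge\sigma$ on it. We apply Lemma~\ref{le:flux} on this ball and rescale. By \eqref{eq:param}, $e^{-c_1\sigma/\varphi(2\rho)}\le L^{-6\cdot76}$, and $\Lambda\rho^2\le L^{-6}$ for large $\lambda_0$. This proves \eqref{eq:claim}.

\medskip
\noindent\emph{Step 4: contraction across a block of scales.} Define
\[
 \sff(x,s)=s\,|\omega_s(x)|^{3/2}\,\one_{\{s^2|\omega_s(x)|\ge1/M\}} .
\]
The following three bounds are elementary:
\begin{equation}\label{eq:elem}
 \sff\le M^{1/2}\se,\qquad \sff\le M^{-1/4}\se+M^{1/4}|\omega_s|,\qquad \sff\le M^{-1/4}\se+M^{3/4}s^{-2}.
\end{equation}
We denote the average over the next block of scales by
\[
 \bar\sff(x,\rho)=\frac1n\sum_{j=n+1}^{2n}\fint_{B_{b\rho}(x)}\sff(y,2^{-j}\rho)\,dy,
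\]
and define $\bar\se$ in the same way. We claim that for $\rho=2^{-k}$, $k\ge k_0$ and $x\in D_k$,
\begin{equation}\label{eq:step}
 \bar\sff(x,\rho)\le\tfrac12\,\sff(x,\rho)+CM^{-1/4}\big(\se+\bar\se\big)(x,\rho)+C\rho^{-2}\beta\big(\rho^2h(x)\big),
\end{equation}
where
\[
 \beta(a)=M^{-3/2}\one_{\{a>\varepsilon_0\}}+M^{3/4}\one_{\{a>M\}}+M^{3/4}L^4\one_{\{a>L^6\}} .
\]

Passing to $u^{x,\rho}$ multiplies $\se$ and $\sff$ by $\rho^2$. So we may work with the rescaled solution at the point $0$ and the scale $1$. Put $a=\rho^2h(x)$, so that $m\le a$ by \eqref{eq:mh}. In the rescaled variables let $\Gamma=|\omega_1(0,0)|$. The scales $s=2^{-j}$ in the average lie in $[L^{-2},L^{-1}]$, and $L^{-1}\le b$. There are four cases.

Case (i): $a\le\varepsilon_0$. By Lemma~\ref{le:eps}, $s^2|\omega_s|\le CL^{-2}<1/M$ on $B_b$ if $N$ is large. Hence $\bar\sff=0$.

Case (ii): $\varepsilon_0<a\le M$. By \eqref{eq:claim}, we may use \eqref{eq:cohM} with $A=L^6$ and \eqref{eq:cohE} with $A=M$. The Cauchy-Schwarz inequality gives
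\begin{align*}
 \bar\sff&\le\Big(\frac1n\sum_s\fint_{B_b}|\omega_s|\Big)^{1/2}\Big(\frac1n\sum_s\fint_{B_b}s^2|\omega_s|^2\Big)^{1/2}\\
 &\le C\Big(\frac{\ln M}n\Big)^{1/2}\big(\Gamma+M^{-1}\big)^{3/2}\le CN^{-1/2}\big(\Gamma+M^{-1}\big)^{3/2},
\end{align*}
with $C$ independent of $N$. We now fix $N$ so that $CN^{-1/2}\le\frac18$ and Case (i) applies. If $\Gamma\ge1/M$, the last expression is at most $\frac12\Gamma^{3/2}=\frac12\sff(0,1)$. Otherwise it is at most $M^{-3/2}$.

Case (iii): $M<a\le L^6$. By \eqref{eq:claim} and \eqref{eq:cohM} with $A=L^6$,
\[
 \fint_{B_b}|\omega_s|\lesssim\Gamma+1\lesssim M^{-1/2}\Gamma^2+M^{1/2}.
\]
The second bound in \eqref{eq:elem} gives $\bar\sff\lesssim M^{-1/4}(\bar\se+\Gamma^2)+M^{3/4}$, and $\Gamma^2=\se(0,1)$.

Case (iv): $a>L^6$. The third bound in \eqref{eq:elem} gives $\bar\sff\le M^{-1/4}\bar\se+M^{3/4}L^4$.

This proves \eqref{eq:step}.

\medskip
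\noindent\emph{Step 5: summation over the scales.} For $l\ge k_0$ let
\[
 S_l=\sum_{k\ge l}\int_{D_k}\sff(x,2^{-k})\,dx .
\]
The sequence $S_l$ is nonincreasing, and $S_{k_0}\le M^{1/2}I$ by \eqref{eq:elem}. For each $a>0$, the sum of $\rho^{-2}$ over the dyadic $\rho$ with $\rho^2h(x)>a$ is at most $2h(x)/a$. Therefore
\[
 \sum_{\rho\in2^{\mathbb Z}}\rho^{-2}\beta\big(\rho^2h(x)\big)\lesssim\big(M^{-3/2}+M^{-1/4}+M^{3/4}L^{-2}\big)h(x)\lesssim M^{-1/4}h(x).
\]
If $\rho=2^{-k}$, $j\ge1$ and $y\in D_{k+j}$, then $B_{b\rho}(y)\subset D_k$. By Fubini's theorem,
\[
 \int_{D_k}\bar\sff(x,2^{-k})\,dx\ge\frac1n\sum_{j=n+1}^{2n}\int_{D_{k+j}}\sff(y,2^{-k-j})\,dy .
\]
Fubini's theorem also gives $\sum_{k\ge k_0}\int_{D_k}(\se+\bar\se)(x,2^{-k})\,dx\le2I$. Integrating \eqref{eq:step} over $D_k$ and summing over $k\ge l$, we arrive at
\[
 S_{l+2n}\le\frac1n\sum_{j=n+1}^{2n}S_{l+j}\le\tfrac12S_l+CM^{-1/4}I .
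\]
After $\mu$ iterations, with $k_1=k_0+2n\mu$,
\begin{equation}\label{eq:S}
 S_{k_1}\le2^{-\mu}M^{1/2}I+2CM^{-1/4}I\lesssim M^{-1/4}I .
\end{equation}
By \eqref{eq:param}, $2^{-k_1}\ge\frac14\lambda^{-3/8}\ge\lambda^{-1/2}$ for large $\lambda_0$.

\medskip
\noindent\emph{Step 6: removing the mollification.} Put $P=M^{1/10}$. Let $x\in D$ with $|\omega(x)|\ge\lambda$. If $h(x)>P|\omega(x)|$, then $|\omega(x)|\le P^{-1}h(x)$.

Otherwise let $\rho^2=\varepsilon_0/(P|\omega(x)|)\le\lambda^{-1}$. Then $\rho^2h(x)\le\varepsilon_0$, and Lemma~\ref{le:eps} gives $|\nabla\omega|\lesssim\rho^{-3}$ on $B_{b\rho}(x)$. Choose a dyadic $s\in(\delta\rho/(2P),\,\delta\rho/P]$, where $\delta\le b$ is a small absolute constant. Then
\[
 |\omega_s(x)-\omega(x)|\le Cs\rho^{-3}\le C\delta\varepsilon_0^{-1}|\omega(x)|\le\tfrac12|\omega(x)| .
\]
Consequently $s^2|\omega_s(x)|\gtrsim P^{-3}$. For large $y_0$ this forces $s^2|\omega_s(x)|\ge P^{-10}=1/M$, and so $\sff(x,s)\gtrsim P^{-3/2}|\omega(x)|$. Moreover $s\le\lambda^{-1/2}\le2^{-k_1}$.

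Combining the two alternatives with \eqref{eq:S},
\[
 \int_{D\cap\{|\omega|\ge\lambda\}}|\omega|\lesssim P^{-1}I+P^{3/2}S_{k_1}\lesssim M^{-1/10}I .
\]
This is \eqref{eq:tail} with $c_3=c_2/20$.
\end{proof}

\bigskip

We turn to regularity. A point $(x_0,T)$ is called regular if $u$ is bounded on $B_r(x_0)\times(T-r^2,T)$ for some $r>0$. The scale-invariant quantity
\[
 \Gamma_r(x,t)=r^2|\omega_r(x,t)|
\]
measures the circulation at the scale $r$.

\begin{theorem}\label{th:reg}
There is an absolute constant $C_0$ with the following property. Assume the hypothesis of Theorem~\ref{th:main}, and let $\kappa=\limsup_{r\to0}\varphi(r)|\ln r|\in[0,\infty]$. Then $(x_0,T)$ is regular in each of the following cases:
\begin{enumerate}
\item $\psi(x_0)>C_0\kappa$;
\item $\psi(x_0)>0$, and $\Gamma_r(x,t)$ is bounded for $(x,t)$ near $(x_0,T)$, $t<T$, and small $r$.
\end{enumerate}
In particular, if $\varphi(r)=o(1/|\ln r|)$, then $\{\psi>0\}\times\{T\}$ contains no singular point.
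\end{theorem}

\begin{remark}
The rate $o(1/|\ln r|)$ is satisfied by the discontinuous field $(\cos\vartheta,\sin\vartheta,0)$ with $\vartheta=\ln\ln|\ln|x||$ near the origin. It also holds if $\xi$ is H\"older continuous on $\{|\omega|>\Lambda\}$ with any positive exponent, uniformly in time: one obtains $\eta$ by extending $\xi$, projecting onto the unit ball and multiplying by $\psi$. The bound in case 2 holds if $\omega\in L^\infty_tL^{3/2,\infty}_x$ or $u\in L^\infty_tL^{3,\infty}_x$ near $(x_0,T)$. Case 2 thus covers the critical point singularities of \cite{Gr}, with no condition on the profile or on the rate.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
Choose $\sigma\in(0,\psi(x_0))$, with $\sigma>C_0\kappa$ in case 1. Choose $R>0$ so small that $\psi\ge\sigma$ on $B_{2R}(x_0)$ and, in case 2, that the assumed bound holds for $x\in B_R(x_0)$. In this proof, implicit constants may depend on the solution and on the other data, but not on time.

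\medskip
\noindent\emph{Step 1: slow growth of the circulation in case 1.} We show that
\begin{equation}\label{eq:slow}
 \Gamma_s(x,t)\lesssim|\ln s|^{1/2}\qquad\text{for }x\in B_R(x_0),\ t\in[T/2,T)\text{ and small }s.
\end{equation}
Let $q\ge2$ be an absolute integer, chosen below, and set $C_0=4q/c_1$. Then $e^{-c_1\sigma/\varphi(2r)}\le r^{4q}$ for small $r$. Given $t$, choose $t'\in[t-r^{4q},t]$ with $\|\omega(t')\|_2\le E^{1/2}r^{-2q}$. Lemma~\ref{le:flux} with $y=x$ and $s=r^q\le r/4$ gives
\[
 \Gamma_{r^q}(x,t')\le Cr^{-q}\int_{B_{r^q}(x)}|\omega(t')|\le C\big(\Gamma_r(x,t')+\Lambda r^2+E^{1/2}r^q\big),
\]
with $C$ absolute and independent of $q$. The vorticity equation gives $|\partial_t\omega_s|\le C(1+E)s^{-5}$ for $s\le1$. Hence $\Gamma_r$ and $\Gamma_{r^q}$ change by at most $C(1+E)r^q$ between the times $t'$ and $t$. It follows that
\[
 1+\Gamma_{r^q}(x,t)\le C_*\big(1+\Gamma_r(x,t)\big)\qquad\text{for }r\le r_0,
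\]
where $C_*\ge2$ is absolute and independent of $q$, and $r_0<1$ is independent of $x$ and $t$. Fix $q\ge C_*^2$.

For $s\le r_0^q$, let $i\ge1$ be the integer such that $r=s^{1/q^i}$ lies in $(r_0^q,r_0]$. Then $q^i\le|\ln s|/|\ln r_0|$, and $\Gamma_r\lesssim1$ by the energy bound. Iterating $i$ times, we get $\Gamma_s\lesssim C_*^i\le q^{i/2}$. This proves \eqref{eq:slow}.

\medskip
\noindent\emph{Step 2: localization.} We cut off inside a shell of regular points, a device going back to Neustupa and Penel \cite{NP}. The set of $x$ for which $(x,T)$ is singular is closed and has zero one-dimensional Hausdorff measure \cite{CKN,LS}. So it misses the sphere $|x-x_0|=a$ for some $a\in(0,R)$. By Serrin's interior theorem \cite{Se}, a local bound on $u$ in $L^\infty_tL^6_x$ implies local bounds on $u$ and all its spatial derivatives. By compactness there are $0<\delta<\frac12\min\{a,R-a\}$ and $T_1\in[T/2,T)$ such that $u$, $\nabla u$ and $\nabla^2u$ are bounded on
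\[
 \{a-2\delta\le|x-x_0|\le a+2\delta\}\times[T_1,T).
\]
In case 2 we take $T_1$ close enough to $T$ for the assumed bound to hold.

Let $\chi\in C_c^\infty(B_{a+\delta}(x_0))$, with $0\le\chi\le1$ and $\chi=1$ on $B_a(x_0)$. Put
\[
 v=\chi\omega,\qquad Y=3+\|v\|_2^2,\qquad Z=\|\nabla v\|_2^2 .
\]
The field $v_t+(u\cdot\nabla)v-\Delta v-(v\cdot\nabla)u$ is bounded and supported in the shell. We use \eqref{eq:decomp} with $\zeta=\chi$ and $\tilde u=u$. The functions $\nabla\chi\times u$ and $\nabla\chi\cdot u$ are bounded in $C^1$, so $\nabla v^\flat$ is bounded. Hence, on $\supp\chi$,
\[
 \partial_ju_i=\epsilon_{ikl}R_{jk}v_l+O(1),\qquad R_{jk}=\partial_j\partial_k(-\Delta)^{-1}.
\]
Consequently, on $[T_1,T)$,
\begin{equation}\label{eq:ens}
 \tfrac12Y'+Z\le\cT(v)+CY,\qquad\cT(v)=\int\epsilon_{ikl}\,v_iv_j\,R_{jk}v_l .
\end{equation}

\medskip
\noindent\emph{Step 3: the cubic norm.} Let $G=\sup_{s>0}s^2\|J_s*v\|_\infty$. We follow Hedberg's argument: for every $s>0$ we have $|v|\le Gs^{-2}+Cs\cM|\nabla v|$, and optimizing in $s$ gives $|v|^3\lesssim G(\cM|\nabla v|)^2$. Thus
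\begin{equation}\label{eq:GN}
 \|v\|_3^3\lesssim GZ .
\end{equation}
To estimate $G$, fix a small $s_0<\delta$. For $s\ge s_0$ we have $s^2|J_s*v|\lesssim s^{-1}\|v\|_1\lesssim1$. For $s\le1/Y$ we have $s^2|J_s*v|\lesssim(sY)^{1/2}\le1$. For $1/Y<s<s_0$, the ball $B_s(x)$ either lies in $B_a(x_0)$ or misses $B_{a-2\delta}(x_0)$. In the first situation $s^2|J_s*v(x)|=\Gamma_s(x,t)$, and in the second $v$ is bounded on the ball. By \eqref{eq:slow} or by assumption,
\begin{equation}\label{eq:G}
 G\lesssim(\ln Y)^{1/2}\ \text{ in case 1},\qquad G\lesssim1\ \text{ in case 2}.
\end{equation}

\medskip
\noindent\emph{Step 4: vortex stretching.} Let $\tilde v=v\one_{\{|\omega|>\Lambda\}}$. Since $\|v-\tilde v\|_4\lesssim1$,
\[
 |\cT(v)-\cT(\tilde v)|\lesssim\|v\|_2\|v\|_4\lesssim Y^{5/8}Z^{3/8}.
\]
Wherever $\tilde v\ne0$, we have $\tilde v=|\tilde v|\eta/\psi$ and $\psi\ge\sigma$. In particular $\epsilon_{ikl}\eta_i\tilde v_l=0$ everywhere, so $\epsilon_{ikl}\eta_iR_{jk}\tilde v_l=\epsilon_{ikl}[\eta_i,R_{jk}]\tilde v_l$. This yields
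\[
 |\cT(\tilde v)|\lesssim\|v\|_3^2\sum_{i,j,k,l}\big\|[\eta_i,R_{jk}]\tilde v_l\big\|_3 .
\]
For $0<r<1$ we split $\eta=(\eta-J_r*\eta)+J_r*\eta$, as in Sarason's description of $VMO$.

The first part has $BMO$-norm $O(\varphi(3r))$. Indeed, on cubes of side at most $r$, both $\eta$ and $J_r*\eta$ have mean oscillation at most $\varphi(r)$. A larger cube splits into cubes of side in $(r/2,r]$, and on each of these the average of $|\eta-J_r*\eta|$ is $O(\varphi(3r))$. To this part we apply the Coifman-Rochberg-Weiss estimate $\|[f,R_{jk}]\|_{L^3\to L^3}\lesssim\|f\|_{BMO}$ of \cite{CRW}.

The commutator with the second part has a kernel bounded by $C\min\{1,|z|/r\}|z|^{-3}$. This function has $L^{6/5}$-norm $Cr^{-1/2}$, so the operator maps $L^2$ to $L^3$ with norm $O(r^{-1/2})$. Altogether,
\[
 |\cT(\tilde v)|\lesssim\varphi(3r)\|v\|_3^3+r^{-1/2}Y^{1/2}\|v\|_3^2\lesssim\big(\varphi(3r)+r\big)\|v\|_3^3+r^{-7/2}Y^{3/2}.
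\]
Take $r=Y^{-1/7}$. By \eqref{eq:ens}, \eqref{eq:GN} and Young's inequality,
\[
 Y'+Z\le C\big(\varphi(3Y^{-1/7})+Y^{-1/7}\big)\,G\,Z+CY^2 .
\]
By \eqref{eq:G}, the coefficient of $Z$ on the right tends to zero as $Y\to\infty$. In case 1 it is $O((\ln Y)^{-1/2})$, and in case 2 we use $\varphi(0+)=0$. Hence there is $Y_0$ such that $Y'\le CY^2$ whenever $Y\ge Y_0$. Since $Y$ is integrable on $(T_1,T)$, Gr\"onwall's inequality shows that $Y$ is bounded.

Thus $\omega$ is bounded in $L^2(B_a(x_0))$, and $u$ is bounded in $L^6(B_{a/2}(x_0))$, up to the time $T$. By \cite{Se}, the point $(x_0,T)$ is regular.
\end{proof}

\begin{remark}
Like the hypotheses of \cite{BG,DFGX,Gr}, condition (O) distinguishes $\xi$ from $-\xi$. The criteria of \cite{CF,BB,LRT} do not, so they are not consequences of Theorem~\ref{th:reg}. We do not know whether case 1 of that theorem extends to every finite $\kappa$. Nor do we know whether the restriction $\Phi\le\sqrt{\ln\lambda}$ in Theorem~\ref{th:main} is necessary. It arises because Step 5 spends about $\mu^2$ dyadic scales to gain a power of $2^{-\mu}$.
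\end{remark}

\end{document}
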